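\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Cobordism Invariance of the Callias Index]{A Short Proof of the Cobordism Invariance of the Callias Index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Braverman and Shi that cobordant Callias-type operators on complete Riemannian manifolds have equal indexes. From a null-cobordism of such an operator we construct a unitary isomorphism between the even and the odd parts of its kernel, by solving one inhomogeneous equation on the cobordism with a cylinder attached. The proof uses no deformation, no model operator, no boundary value problem, and no theorem about the index, not even its stability.
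\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A first-order elliptic operator $D$ on a complete manifold $M$ becomes Fredholm when one adds a suitable potential $\Phi$. The index theory of the resulting operators $P=D+\Phi$ goes back to Callias \cite{Callias}; see also \cite{Anghel}, \cite{Bunke}. Braverman and Shi \cite{BS16} defined non-compact cobordisms between such operators and proved that the index is a cobordism invariant. From this they derived a gluing formula and the relative index theorem. Their proof follows \cite{Br02}. It compares the small eigenvalues of a Witten-type deformation with those of a model operator on $M\times\mathbb{R}$, by IMS localization and two estimates of a spectral counting function.

Other proofs have since been found for special classes of operators. Braverman and Cecchini \cite{BC} treat Dirac operators with an ungraded potential, and deduce the result from the Callias index theorem. For Dirac operators whose potential grows at infinity, Braverman and Shi \cite{BS19} deduce it from the theory of boundary value problems on manifolds with non-compact boundary. Krainer \cite{Krainer} extends Lesch's proof for closed manifolds to an abstract setting, in which the boundary operator is assumed to have compact resolvent. Dirac operators with potentials have also been studied within Hilsum's theory of bordisms in $KK$-theory, cf.\ \cite{Hilsum}, \cite{DGM}.

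In this paper we prove the theorem in the generality of \cite{BS16}. Thus $D$ need not be of Dirac type, $\Phi$ may be unbounded, and $P$ may have essential spectrum. Given a null-cobordism of $P$, we attach a cylinder to it and let $B$ be the self-adjoint operator on the resulting complete manifold. Let $\Pi$ be the orthogonal projection onto the sections that are supported on the cylinder and belong to $\ker P$ on each slice. One estimate shows that the equation
\begin{equation}\label{E:intro}
	(B-i\Pi)\,s\ =\ -2i\,e^{-t}u
\end{equation}
has a square-integrable solution for every $u\in\ker P^+$. A short computation then gives
\[
	\Pi s\ =\ e^{-t}(u+w),\qquad w\in\ker P^-,\qquad \|w\|=\|u\|.
\]
Hence $\ker P^+$ embeds in $\ker P^-$, and the index vanishes by symmetry. The only results on differential operators that we quote are essential self-adjointness on complete manifolds and local compactness.

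Several ideas come from the case of compact cobordisms. The use of self-adjointness on the manifold with a cylinder attached is due to Higson \cite{Higson}. His proof, like those of \cite{Br02} and \cite{BS16}, computes an auxiliary index twice, once by stability and once by comparison with a full cylinder; we need neither step. Lesch \cite{Lesch} attaches a cone and identifies the index with a difference of deficiency indices, which also reduces the problem to the modes in $\ker P$. An explicit isomorphism between the kernel and the cokernel was given by Nicolaescu \cite{Nicolaescu}, and our map $u\mapsto w$ is a version of the zero-energy scattering matrix studied by M\"uller \cite{Muller}, cf.\ Subsection~\ref{SS:scattering}. Imaginary absorbing terms are a familiar device in scattering theory, and the identity behind $\|w\|=\|u\|$ is the one that makes Liv\v{s}ic's characteristic function of a dissipative operator unitary at regular real points. What appears to be new is the use of equation \eqref{E:intro}, with absorption in the zero modes only, to obtain the isomorphism directly.

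\section{The Main Results}\label{S:main}

\subsection{Callias-type operators}\label{SS:callias}

Let $E$ be a Hermitian vector bundle over a complete Riemannian manifold $M$, which may have a boundary. We write $(\cdot,\cdot)$ for the $L^2$-inner product, linear in the first argument, $\|\cdot\|$ for the $L^2$-norm, and $\|\cdot\|_K$ for the $L^2$-norm over a subset $K$.

Let $D$ be a formally self-adjoint elliptic differential operator of order one on $E$ whose leading symbol is bounded: for some $k>0$,
\begin{equation}\label{E:symbol}
	|\sigma(D)(x,\xi)|\ \le\ k\,|\xi|,\qquad x\in M,\ \xi\in T_x^*M.
\end{equation}
Let $\Phi$ be a smooth self-adjoint endomorphism of $E$, and set
\[
	V\ :=\ (D+\Phi)^2-D^2\ =\ \Phi^2+D\Phi+\Phi D.
\]

\begin{definition}\label{D:callias}
The operator $P=D+\Phi$ is of \emph{Callias type} if $V$ is a bundle map and there is a constant $c>0$ such that $V\ge c$ outside a compact set. Any such compact set is an \emph{essential support} of $P$.
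\end{definition}

\begin{remark}\label{R:misprint}
Here $V\ge c$ is an inequality between Hermitian endomorphisms. This is the condition used in the proofs of \cite{BS16} and stated in \cite[\S2.1]{BC}. In \cite[Definition~2.2]{BS16} it is printed as a lower bound on the operator norm of $V$, which would not suffice, cf.\ Subsection~\ref{SS:norm}.
\end{remark}

\subsection{The index}\label{SS:index}

Assume that $\partial M=\emptyset$, that $E=E^+\oplus E^-$ is an orthogonal $\ZZ_2$-grading, and that $D$ and $\Phi$ are odd. We then call $P$ a \emph{graded} Callias-type operator. Its $L^2$-kernel is the orthogonal sum of the kernels of its restrictions $P^\pm$ to sections of $E^\pm$. These spaces are finite-dimensional (we reprove this in Subsection~\ref{SS:gap}), and
\[
	\ind P\ :=\ \dim\ker P^+-\dim\ker P^-.
\]
Let $\gamma$ be the endomorphism of $E$ equal to $\pm i$ on $E^\pm$. It anticommutes with $D$ and with $\Phi$.

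\subsection{Cobordisms}\label{SS:cobordism}

We recall \cite[Definition~2.8]{BS16}.

\begin{definition}\label{D:cobordism}
For $j=1,2$, let $P_j=D_j+\Phi_j$ be a graded Callias-type operator on $E_j\to M_j$. A \emph{cobordism} between $P_1$ and $P_2$ is a Callias-type operator $\tilde D+\tilde\Phi$ on a Hermitian bundle $F$, not necessarily graded, over a complete manifold with boundary $W$, such that:
\begin{enumerate}
\item a neighborhood of $\partial W$ is identified isometrically with $(M_1\times(-\epsilon,0])\sqcup(M_2\times[0,\epsilon))$;
\item over the $j$-th of these collars, $F$ is identified with the lift of $E_j$, and
\begin{equation}\label{E:product}
	\tilde D+\tilde\Phi\ =\ (D_j+\gamma\partial_t)+\Phi_j,
\end{equation}
where $t$ is the coordinate on the interval.
\end{enumerate}
A cobordism with $M_2=\emptyset$ is a \emph{null-cobordism} of $P_1$.
\end{definition}

As in \cite[\S3]{BS16}, we read \eqref{E:product} term by term, so that $\tilde\Phi=\Phi_j$ on the collars. Subsection~\ref{SS:product} shows that equality of the sums is in fact enough.

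\subsection{Cobordism invariance}\label{SS:invariance}

The theorem to be proved is \cite[Theorem~2.12]{BS16}:

\begin{theorem}[Braverman--Shi]\label{T:cobinv}
If there is a cobordism between $P_1$ and $P_2$, then $\ind P_1=\ind P_2$.
\end{theorem}

Reversing both the coordinate $t$ and the grading over $M_2$ does not change $\gamma\partial_t$. It turns a cobordism into a null-cobordism of an operator on $M_1\sqcup M_2$ of index $\ind P_1-\ind P_2$. So it suffices to prove the following.

\begin{theorem}\label{T:null}
A null-cobordism of a graded Callias-type operator $P$ determines a unitary isomorphism $S:\ker P^+\to\ker P^-$. In particular, $\ind P=0$.
\end{theorem}

\subsection{The plan of the proof}\label{SS:plan}

In Section~\ref{S:range} we show that \eqref{E:intro} is solvable, and in Section~\ref{S:proof} we read off $S$ from the solution. Section~\ref{S:complements} contains comments on the hypotheses and on the map $S$.

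We use two standard facts about a first-order differential operator $T$ on a complete Riemannian manifold without boundary, cf.\ \cite{Chernoff} and \cite[Ch.~10]{HR}.
\begin{itemize}
\item[(F1)] If $T$ is formally self-adjoint and satisfies \eqref{E:symbol}, then it is essentially self-adjoint on $C_0^\infty$. We denote its closure by the same letter.
\item[(F2)] If $T$ is elliptic, $K$ is compact, and the sequences $s_n$ and $Ts_n$ are bounded in $L^2$, then a subsequence of $s_n$ converges in $L^2(K)$. This is the interior elliptic estimate combined with Rellich's lemma.
\end{itemize}

\section{The Range of the Operator $B-i\Pi$}\label{S:range}

In this section we construct the operator $B-i\Pi$ and prove that its range contains the range of $\Pi$. We fix a graded Callias-type operator $P=D+\Phi$ on $E\to M$ and a null-cobordism $(W,F,\tilde D+\tilde\Phi)$ of it.

\subsection{A criterion for closed range}\label{SS:criterion}

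The next statement is a form of Peetre's lemma. We include the usual proof.

\begin{lemma}\label{L:closed}
Let $Q=T+R$, where $T$ is an elliptic operator as in {\rm (F1)} and $R$ is a bounded operator on $L^2$. Suppose that for some compact set $K$ and some constant $C$,
\begin{equation}\label{E:criterion}
	\|s\|\ \le\ C\big(\|Qs\|+\|s\|_K\big),\qquad s\in C_0^\infty.
\end{equation}
Then $\ker Q$ is finite-dimensional, $Q$ is bounded below on $\Dom Q\cap(\ker Q)^\perp$, and $\ran Q$ is closed.
\end{lemma}

\begin{proof}
By density, \eqref{E:criterion} holds on $\Dom Q=\Dom T$. Let $s_n$ be unit vectors with $Qs_n\to0$. Then $Ts_n$ is bounded, so by (F2) a subsequence of $s_n$ is Cauchy in $L^2(K)$, and by \eqref{E:criterion} it is Cauchy in $L^2$. Since $Q$ is closed, the limit is a unit vector in $\ker Q$. Hence $s_n$ can be neither an orthonormal sequence in $\ker Q$ nor a sequence in $(\ker Q)^\perp$. This proves the first two claims. The third follows from the second, as $Q$ is closed.
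\end{proof}

\subsection{The operator on the boundary}\label{SS:gap}

Let $K_M$ be an essential support of $P$. Since $V$ is bounded on $K_M$, there is a constant $b$ such that
\begin{equation}\label{E:square}
	\|Pe\|^2\ =\ \|De\|^2+(Ve,e)\ \ge\ c\,\|e\|^2-b\,\|e\|_{K_M}^2,\qquad e\in C_0^\infty(M,E).
\end{equation}
So Lemma~\ref{L:closed} applies to $P$. Thus $\ker P$ is finite-dimensional and, if $\pi$ denotes the orthogonal projection onto it, then for some constant $C>0$,
\begin{equation}\label{E:gap}
	\|e-\pi e\|\ \le\ C\,\|Pe\|,\qquad e\in\Dom P.
\end{equation}

\subsection{Construction of the operator}\label{SS:construction}

Let $\tilde W$ be the complete manifold without boundary obtained by attaching $Z:=M\times(0,\infty)$ to $W$. Extend $F$, $\tilde D$, $\tilde\Phi$ over $Z$ as $E$, $D+\gamma\partial_t$, $\Phi$. By (F1), the operator $B:=\tilde D+\tilde\Phi$ is self-adjoint in $L^2(\tilde W,F)$. On $Z$ we have
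\begin{equation}\label{E:cylinder}
	B\ =\ P+\gamma\partial_t,\qquad B^2\ =\ P^2-\partial_t^2.
\end{equation}

Extension by zero identifies $L^2\big((0,\infty),\ker P\big)$ with a closed subspace of $L^2(\tilde W,F)$. Let $\Pi$ be the orthogonal projection onto this subspace. Thus $\Pi s=0$ on $W$, and $(\Pi s)(t)=\pi\,s(\cdot,t)$ on $Z$. We set
\[
	A\ :=\ B-i\Pi.
\]
Then $A^*=B+i\Pi$. Since $(Bs,s)$ is real,
\begin{equation}\label{E:energy}
	\|\Pi s\|^2\ =\ -\IM\,(As,s)\ =\ \IM\,(A^*s,s),\qquad s\in\Dom B.
\end{equation}

\begin{proposition}\label{P:solve}
For every $f\in\ran\Pi$ the equation $As=f$ has a solution $s\in\Dom B$, and $\Pi s$ is uniquely determined by $f$.
\end{proposition}

\begin{proof}
By \eqref{E:energy}, $\Pi$ vanishes on $\ker A$ and on $\ker A^*$. The first fact gives the uniqueness. The second gives $\ran\Pi\subset(\ker A^*)^\perp=\overline{\ran A}$. It remains to show that $\ran A$ is closed, and for this we verify \eqref{E:criterion} with $Q=A$.

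Let $K_W\subset W$ be an essential support of $\tilde D+\tilde\Phi$, and set $L:=K_W\cup(K_M\times[0,\infty))$. The bundle map $\tilde V:=B^2-\tilde D^2$ equals $V$ on $Z$. Hence it is bounded on $L$ and uniformly positive outside $L$. As in \eqref{E:square} we obtain, after enlarging $C$,
\begin{equation}\label{E:first}
	\|s\|\ \le\ C\,\|Bs\|+C\,\|s\|_L,\qquad s\in C_0^\infty(\tilde W,F).
\end{equation}
If $s$ is supported in $Z$, then $\|Ps\|\le\|Bs\|$ by \eqref{E:cylinder}. Applying \eqref{E:gap} on each slice, we get
\begin{equation}\label{E:second}
	\|s\|\ \le\ C\,\|Bs\|+\|\Pi s\|,\qquad s\in C_0^\infty(Z,F).
\end{equation}

Choose $r>1$ and a smooth function $\chi(t)$ with values in $[0,1]$, equal to $0$ for $t\le1$ and to $1$ for $t\ge r$, such that $|\chi'|\le1/(4C)$. Extend it by zero over $W$. Then $\chi$ commutes with $\Pi$, and $[B,\chi]=\chi'\gamma$. Given $s\in C_0^\infty(\tilde W,F)$, apply \eqref{E:first} to $(1-\chi)s$ and \eqref{E:second} to $\chi s$, and add:
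\[
	\|s\|\ \le\ 2C\,\|Bs\|+\tfrac12\|s\|+\|\Pi s\|+C\,\|s\|_K,
\]
where $K:=K_W\cup(K_M\times[0,r])$ is compact. Since $\|Bs\|\le\|As\|+\|\Pi s\|$, it follows that
\[
	\|s\|\ \le\ C_1\big(\|As\|+\|\Pi s\|+\|s\|_K\big),\qquad C_1:=4C+2.
\]
Finally, by \eqref{E:energy},
\[
	C_1\|\Pi s\|\ \le\ C_1\big(\|As\|\,\|s\|\big)^{1/2}\ \le\ \tfrac12\|s\|+\tfrac12C_1^2\,\|As\|.
\]
The last two inequalities imply \eqref{E:criterion}.
\end{proof}

\section{Proof of Theorem \ref{T:null}}\label{S:proof}

In this section we define the map $S$ and check that it is unitary.

\subsection{Construction of $S$}\label{SS:S}

Let $u\in\ker P^+$, and regard $e^{-t}u$ as an element of $\ran\Pi$. By Proposition~\ref{P:solve} there is $s\in\Dom B$ with
\begin{equation}\label{E:equation}
	As\ =\ -2i\,e^{-t}u,
\end{equation}
and $v:=\Pi s\in L^2\big((0,\infty),\ker P\big)$ depends only on $u$, and does so linearly.

We claim that $\Pi Bs=\gamma v'$ as distributions on $(0,\infty)$. Indeed, let $\varphi\in C_0^\infty(0,\infty)$ and $h\in\ker P$. By (F1) there are $h_n\in C_0^\infty(M,E)$ with $h_n\to h$ and $Ph_n\to0$. Hence $\varphi h\in\Dom B$ and $B(\varphi h)=\varphi'\gamma h$. Therefore
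\[
	(Bs,\varphi h)\ =\ (s,\varphi'\gamma h)\ =\ -(\gamma v,\varphi'h),
\]
which is the claim.

Applying $\Pi$ to \eqref{E:equation} now gives $\gamma v'-iv=-2ie^{-t}u$. For the components $v_\pm$ of $v$ in the finite-dimensional spaces $\ker P^\pm$ this reads
\[
	v_+'-v_+\ =\ -2e^{-t}u,\qquad\qquad v_-'+v_-\ =\ 0.
\]
The solutions are $v_+=e^{-t}u+e^tu_0$ and $v_-=e^{-t}w$, with $u_0\in\ker P^+$ and $w\in\ker P^-$. As $v$ is square-integrable, $u_0=0$. Thus
\[
	v\ =\ e^{-t}(u+w),
\]
and we define the linear map $S$ by $Su:=w$.

\subsection{Unitarity of $S$}\label{SS:unitary}

The vectors $u$ and $w$ are orthogonal, and $\int_0^\infty e^{-2t}\,dt=\frac12$. So \eqref{E:energy} and \eqref{E:equation} give
\[
	\tfrac12\big(\|u\|^2+\|w\|^2\big)\ =\ \|v\|^2\ =\ -\IM\,(As,s)\ =\ \IM\,\big(2ie^{-t}u,\,v\big)\ =\ \|u\|^2.
\]
Hence $\|Su\|=\|u\|$, and $\dim\ker P^+\le\dim\ker P^-$.

The operator $-\tilde D-\tilde\Phi$ equals $-P+(-\gamma)\partial_t$ on the collar. It is therefore a null-cobordism of $-P$, taken with the opposite grading, and the same argument yields $\dim\ker P^-\le\dim\ker P^+$. So the isometry $S$ is onto. This proves Theorem~\ref{T:null}, and with it Theorem~\ref{T:cobinv}. \hfill$\square$

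\section{Complements}\label{S:complements}

In this section we justify the two comments on the hypotheses made in Section~\ref{S:main}, and relate $S$ to scattering theory.

\subsection{The product condition}\label{SS:product}

Suppose that on the collar we know only that $\tilde D+\tilde\Phi=P+\gamma\partial_t$, so that $\Psi_t:=\tilde\Phi(\cdot,t)$ may differ from $\Phi$ and depend on $t$. The operator $B$ is still defined on $\tilde W$. Its splitting into $\tilde D$ and $\tilde\Phi$ was used only for \eqref{E:first}, which we now prove in this case.

Since $\tilde V=B\tilde\Phi+\tilde\Phi B-\tilde\Phi^2$ has order zero, $\Psi_t$ anticommutes with $\gamma$. On the collar we thus have
\[
	\tilde V\ =\ V_t+\gamma\,(\partial_t\Psi_t),\qquad V_t\ :=\ P\Psi_t+\Psi_tP-\Psi_t^2.
\]
The first summand commutes with $\gamma$ and the second anticommutes with it. Hence $V_0=\frac12(\tilde V+\gamma^*\tilde V\gamma)|_{t=0}$ is a bundle map which is uniformly positive outside the compact set $K_W\cap\partial W$. Enlarge $K_M$ to contain this set, and extend $\tilde\Phi$ over $Z$ as $\Psi_0$. The extension is locally Lipschitz, so integration by parts gives
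\[
	\|Bs\|^2\ =\ \|(B-\tilde\Phi)s\|^2+(\tilde Vs,s),\qquad s\in C_0^\infty(\tilde W,F),
\]
where $\tilde V=V_0$ on $Z$. Now \eqref{E:first} follows as before.

\subsection{The positivity condition}\label{SS:norm}

A lower bound on the operator norm of $V$ cannot replace the inequality $V\ge c$. Let $D_0$ be a graded Dirac operator of non-zero index on a bundle $E_0$ over a closed manifold $M$, and let $E_0^{\rm op}$ be $E_0$ with the opposite grading. On $E_0\oplus E_0\oplus E_0^{\rm op}$ take $D=D_0\oplus D_0\oplus(-D_0)$, and let $\Phi$ vanish on the first summand and exchange the other two. Then $\ind(D+\Phi)=\ind D_0\ne0$. But $V=0\oplus1\oplus1$ has norm one, so under the weaker condition the product $M\times(-\infty,0]$ would be a null-cobordism.

\subsection{The map $S$ as a scattering matrix}\label{SS:scattering}

In the notation of Section~\ref{S:proof}, $Bs=As+iv=-e^{-t}\gamma(u+Su)$. It follows that
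\[
	\hat s\ :=\ s+(1-e^{-t})(u+Su),
\]
where the last term is extended by zero over $W$, satisfies $B\hat s=0$ in the sense of distributions. On $Z$ it differs from $u+Su$ by a square-integrable section. So the graph of $S$ consists of limiting values of extended $L^2$-solutions in the sense of Atiyah, Patodi and Singer \cite{APS}. For Dirac operators on a compact $W$, these limiting values are described by the scattering matrix at zero energy, cf.\ \cite{Muller}.

\begin{thebibliography}{99}

\bibitem{Anghel}
N.~Anghel, \emph{On the index of Callias-type operators}, Geom. Funct. Anal. \textbf{3} (1993), 431--438.

\bibitem{APS}
M.~F.~Atiyah, V.~K.~Patodi, and I.~M.~Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem{Br02}
M.~Braverman, \emph{New proof of the cobordism invariance of the index}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1095--1101.

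\bibitem{BC}
M.~Braverman and S.~Cecchini, \emph{Callias-type operators in von Neumann algebras}, J. Geom. Anal. \textbf{28} (2018), 546--586; arXiv:1602.06873.

\bibitem{BS16}
M.~Braverman and P.~Shi, \emph{Cobordism invariance of the index of Callias-type operators}, Comm. Partial Differential Equations \textbf{41} (2016), 1183--1203. Statements and numbering are quoted from arXiv:1512.03939.

\bibitem{BS19}
M.~Braverman and P.~Shi, \emph{The index of a local boundary value problem for strongly Callias-type operators}, Arnold Math. J. \textbf{5} (2019), 79--96; arXiv:1810.06134.

\bibitem{Bunke}
U.~Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.

\bibitem{Callias}
C.~Callias, \emph{Axial anomalies and index theorems on open spaces}, Comm. Math. Phys. \textbf{62} (1978), 213--234.

\bibitem{Chernoff}
P.~R.~Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

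\bibitem{DGM}
R.~J.~Deeley, M.~Goffeng, and B.~Mesland, \emph{Bordisms and unbounded $KK$-theory}, arXiv:2603.26450 (2026).

\bibitem{Higson}
N.~Higson, \emph{A note on the cobordism invariance of the index}, Topology \textbf{30} (1991), 439--443.

\bibitem{HR}
N.~Higson and J.~Roe, \emph{Analytic $K$-homology}, Oxford University Press, Oxford, 2000.

\bibitem{Hilsum}
M.~Hilsum, \emph{Bordism invariance in $KK$-theory}, Math. Scand. \textbf{107} (2010), 73--89.

\bibitem{Krainer}
T.~Krainer, \emph{Cobordism invariance of the index for realizations of elliptic operators revisited}, arXiv:2301.00100.

\bibitem{Lesch}
M.~Lesch, \emph{Deficiency indices for symmetric Dirac operators on manifolds with conic singularities}, Topology \textbf{32} (1993), 611--623.

\bibitem{Muller}
W.~M\"uller, \emph{Eta invariants and manifolds with boundary}, J. Differential Geom. \textbf{40} (1994), 311--377.

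\bibitem{Nicolaescu}
L.~I.~Nicolaescu, \emph{On the cobordism invariance of the index of Dirac operators}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2797--2801.

\end{thebibliography}

\end{document}
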